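\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\uGL}{\mathbf{GL}}
\newcommand{\uU}{\mathbf{U}}
\newcommand{\uGa}{\mathbf{G}_{\mathbf{a}}}
\newcommand{\uGm}{\mathbf{G}_{\mathbf{m}}}
\newcommand{\umu}{\boldsymbol{\mu}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\spl}{spl}

\title[Versal Torsors and Unipotent Groups]{A Short Proof That Only Unipotent Groups
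Have Torsors Versal for All Affine Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an affine algebraic group $G$ over a field $k$. First, Florence and Rosengarten
proved that a single $G$-torsor with quasi-compact base can specialize to all $G$-torsors
over regular affine $k$-schemes of finite type exactly when $G$ is unipotent. We give a
short proof of this theorem, for all fields and without smoothness or connectedness
assumptions, from textbook facts. Its core is a repeated application of B\'ezout's theorem,
which replaces the study of generators of line bundles by means of Chow rings.

The same argument sharpens the quantitative form of the theorem. If $G\subseteq\uGL_n$ is
not unipotent, then a $G$-torsor with a locally noetherian base of dimension $d$ misses some
$G$-torsor over a regular affine variety of dimension $n+d+2$. The previous bound was
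$n(d+1)+2$, for quasi-projective bases.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an affine algebraic $k$-group $G$, which need not be smooth or
connected. A $G$-torsor $E\to X$ \emph{specializes} to a $G$-torsor $E'\to X'$ if
$E'\cong u^*E$ for some $k$-morphism $u:X'\to X$. If this holds for all $G$-torsors whose
base lies in a class $\catC$ of $k$-schemes, then $E\to X$ is called \emph{weakly versal for
$\catC$}.

The notion is due to First, Reichstein and Williams \cite[\S5]{FRW}. Their work and that of
First \cite{First} provide torsors with a base of finite type that are weakly versal for the
affine varieties of any bounded dimension. First also showed that no bound on the dimension
is needed when $G$ is unipotent, and that in characteristic $0$ this happens for no other
group \cite[Thms.~10.1, 10.6]{First}. The general case was settled by First, Florence and
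Rosengarten.

\begin{thm}[{\cite[Thm.~1.1]{FFR}}]\label{TH:main}
For an affine algebraic group $G$ over a field $k$, each of the following statements implies
the other two.
\begin{enumerate}[label=(\alph*)]
\item Some $G$-torsor whose base is a quasi-compact $k$-scheme is weakly versal for the class
of regular affine $k$-schemes of finite type.
\item Some $G$-torsor whose base is a smooth quasi-projective $k$-scheme is weakly versal for
the class of all affine $k$-schemes.
\item The group $G$ is unipotent.
\end{enumerate}
\end{thm}

The aim of this note is to give a simpler proof of Theorem~\ref{TH:main}. A few more lines
yield a stronger form of its quantitative companion.

\begin{thm}\label{TH:quantitative}
Suppose that $G\subseteq\uGL_n$ is not unipotent, and let $E\to X$ be a $G$-torsor over a
locally noetherian $k$-scheme of finite dimension $d$. Then some $G$-torsor over a regular
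affine $k$-variety of dimension $n+d+2$ is not a specialization of $E\to X$.
\end{thm}

In \cite[Thm.~1.2]{FFR}, the base $X$ is quasi-projective over a field and the bound is
$n(d+1)+2$. The improvement carries over to the higher essential dimensions $m_d(G)$ of
\cite[Cor.~1.4]{FFR}. Here $m_d(G)$ is the least dimension of a quasi-projective base of a
$G$-torsor that is weakly versal for affine $k$-schemes of finite type and dimension $\le d$.
The lower bound $\lfloor (d-2)/n\rfloor$ given there becomes:

\begin{cor}
If $G\subseteq\uGL_n$ is not unipotent, then $m_d(G)\ge d-n-1$.
\end{cor}

\begin{proof}
Theorem~\ref{TH:quantitative} forces $n+m_d(G)+2>d$.
\end{proof}

\medskip

We keep the three-step plan of \cite{FFR}: find roots of unity in $G$, pass to torsion line
bundles, and exhibit complicated torsion line bundles. Each step is carried out by simpler
means.

First, over an algebraically closed field, a non-unipotent group contains $\umu_\ell$ for
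some prime $\ell$ (Theorem~\ref{TH:roots}). This is the affine case of
\cite[Thm.~3.6(ii)]{FFR}. For connected groups it goes back to
\cite[Exp.~XVII, Prop.~4.3.1]{SGA3}, as does the idea of testing unipotence on the Lie
algebra; see also \cite{Wang}. The proof in \cite{FFR} lifts multiplicative subgroups from
quotients of $G$, and so depends on splitting theorems for group extensions. We lift nothing,
since the Frobenius map embeds every relevant subquotient into a twist of $G$ itself.

Second, if $E\to X$ is weakly versal, then all the $\ell$-torsion line bundles in question
are pullbacks of \emph{one} line bundle, the tautological bundle on a projective bundle over
$X$ (Theorem~\ref{TH:reduction}). This observation replaces the estimates on numbers of
generators in \cite[\S4]{FFR}, including the use of Swan's lemma on tensor powers. It is also
the source of the bound $n+d+2$.

Third, there are $\ell$-torsion line bundles on smooth affine varieties that cannot be
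trivialized by few open sets (Theorem~\ref{TH:bundles}). As in \cite[Prop.~5.7]{FFR}, the
examples come from hypersurfaces with no points of degree prime to $\ell$. That paper treats
them using Chern classes, computations of Chow rings, irreducibility of norm forms and
spreading out. We only need the remark that a projective variety of positive dimension and of
degree prime to $\ell$ contains a prime divisor of degree prime to $\ell$ outside any open
set trivializing $\calO(1)$. Counting degrees modulo a prime in this way is a classical idea:
it underlies the Nullstellensatz for $p$-fields and the algebraic proof of the Borsuk--Ulam
theorem \cite{AP}, \cite[Ch.~4]{Pfister}.

No result of \cite{FFR} or \cite{First} is used below. The other theorems of \cite{FFR}, such
as those on non-affine groups, on groups containing a torus, and on the exact dimensions in
which line bundles need many generators, are not treated here.

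\medskip

Section~\ref{sec:prelim} lists the standard facts on which we rely. The three steps occupy
Sections~\ref{sec:roots}, \ref{sec:reduction} and~\ref{sec:bundles}, and
Section~\ref{sec:main} deduces Theorems~\ref{TH:main} and~\ref{TH:quantitative} from them.

\section{Preliminaries}\label{sec:prelim}

Algebraic groups are affine group schemes of finite type over a field, so each embeds in some
$\uGL_n$. Subgroups, kernels and intersections are scheme-theoretic. Torsors are right
torsors for the fppf topology, and $E\to X$ specializes to $E'\to X'$ if and only if there is
a $G$-equivariant $k$-morphism $E'\to E$. A variety is an integral separated scheme of finite
type over a field.

The letter $\ell$ always denotes a prime, possibly equal to $\Char k$. A line bundle $L$ is
\emph{$\ell$-torsion} if $L^{\otimes\ell}$ is trivial. As in \cite[Dfn.~4.1]{FFR}, we write
$\spl(L)$ for the least size of an open covering on whose members $L$ is trivial. This number
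is finite when the base is quasi-compact.

Let $\uU_n\subseteq\uGL_n$ be the group of upper triangular matrices with ones on the
diagonal. We use the following facts about a subgroup $G\subseteq\uGL_n$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:unip} $G$ is unipotent if and only if it is conjugate to a subgroup of $\uU_n$.
Unipotence passes to subgroups and extensions, and it can be tested over an algebraic closure
$\overline{k}$ \cite[Ch.~14]{Milne}.
\item\label{F:Kolchin} Let $k=\overline{k}$. Then $G(k)$ contains the semisimple parts of its
elements (Jordan decomposition). A group of unipotent $n\times n$ matrices is conjugate into
$\uU_n(k)$ (Kolchin), and a Lie algebra of nilpotent $n\times n$ matrices is conjugate into
$\Lie\uU_n$ (Engel). See \cite[Chs.~8, 9]{Waterhouse} and \cite[Ch.~I, \S4.2]{Bourbaki}.
\item\label{F:char} If $\Char k=0$, then $G$ is reduced (Cartier). If $\Char k=p>0$, then
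$\Lie G$ is closed under $p$-th powers of matrices, and if moreover $G$ is killed by the
Frobenius map, then $\dim_k k[G]=p^{\dim\Lie G}$ \cite[II, \S\S6--7]{DG}.
\end{enumerate}

We also use two facts about a field $K$.

\begin{enumerate}[label=(F\arabic*),start=4]
\item\label{F:Bezout} (B\'ezout.) Let $Z\subseteq\bbP^m_K$ be a closed subvariety of positive
dimension. If $\sum_j n_j[Z_j]$ is the divisor of a nonzero rational section of
$\calO(1)|_Z$, then $\deg Z=\sum_j n_j\deg Z_j$ \cite[\S2.5]{Fulton}. The degree of a closed
point $z$ is $[K(z):K]$.
\item\label{F:norm} If $K$ is complete for an ultrametric absolute value and $K'/K$ has finite
degree $e$, then $|y|=|\Nr_{K'/K}(y)|^{1/e}$ extends it to an ultrametric absolute value on
$K'$ \cite[Ch.~II, Thm.~4.8]{Neukirch}.
\end{enumerate}

\section{Roots of Unity in Non-Unipotent Groups}\label{sec:roots}

\begin{thm}\label{TH:roots}
Let $k$ be algebraically closed. If $G\subseteq\uGL_n$ contains no copy of $\umu_\ell$ for
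any prime $\ell$, then $G$ is unipotent.
\end{thm}

\begin{proof}
A nontrivial subgroup of a torus contains some $\umu_\ell$, because its character group maps
onto some $\Z/\ell\Z$. Hence $G\cap T=1$ for every conjugate $T$ of the diagonal torus.
Taking points and Lie algebras, we see that the only diagonalizable matrix in $G(k)$ is $1$,
and the only one in $\Lie G$ is $0$. By Jordan decomposition and Kolchin's theorem, the
reduced subgroup $G_\red$ is unipotent. This settles the case $\Char k=0$.

Let $\Char k=p>0$, and let $F:\uGL_n\to\uGL_n$ raise all entries to the $p$-th power. Put
$G_i=G\cap\ker F^i$. For $x\in\Lie G$, the matrix $x^{p^n}$ is diagonalizable and lies in
$\Lie G$, so it is $0$. By Engel's theorem, we may conjugate $G$ so that
$\Lie G\subseteq\Lie\uU_n$. Then $G_1$ and $G_1\cap\uU_n$ have the same Lie algebra, and so
the same order by \ref{F:char}. Thus $G_1\subseteq\uU_n$ is unipotent.

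For a subgroup $H\subseteq\uGL_n$, let $H^{(i)}\subseteq\uGL_n$ be obtained by raising the
coefficients of the equations of $H$ to the power $p^i$. It is unipotent if $H$ is, since
$\uU_n^{(i)}=\uU_n$. If $\varphi$ is an equation of $H$, then the corresponding equation of
$H^{(i)}$ pulls back under $F^i$ to $\varphi^{p^i}$. Therefore $F^i$ maps $G$ into $G^{(i)}$,
and $F^r$ maps $G$ into $(G_\red)^{(r)}$ once $r$ is so large that the $p^r$-th power of the
nilradical of $k[G]$ vanishes. We obtain embeddings
\[
F^i:G_{i+1}/G_i\hookrightarrow G^{(i)}\cap\ker F=(G_1)^{(i)},
\qquad
F^r:G/G_r\hookrightarrow (G_\red)^{(r)}.
\]
All quotients of the normal series $1=G_0\subseteq G_1\subseteq\dots\subseteq G_r\subseteq G$
are therefore unipotent, and so is $G$ by \ref{F:unip}.
\end{proof}

\section{Reduction to a Single Line Bundle}\label{sec:reduction}

Let $G\subseteq\uGL_n$ and let $E\to X$ be a $G$-torsor. Denote by $V=E\times^G\bbA^n$ the
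associated vector bundle, by $\bbP(V)\to X$ the projective bundle of lines in $V$, and by $M$
the tautological line bundle on $\bbP(V)$.

\begin{thm}\label{TH:reduction}
Let $k'/k$ be a field extension such that $G_{k'}$ contains a copy of $\umu_{\ell,k'}$, and
let $B$ be a $k'$-scheme such that $E\to X$ specializes to every $G$-torsor over $B$. Then
every $\ell$-torsion line bundle $L$ on $B$ is isomorphic to $g^*M$ for some morphism
$g:B\to\bbP(V)$.
\end{thm}

\begin{proof}
The faithful representation $\umu_{\ell,k'}\to G_{k'}\to\uGL_{n,k'}$ is a direct sum of
characters, one of which is nontrivial. Since $\ell$ is prime, we may compose the embedding
with an automorphism of $\umu_\ell$ and assume that this character is $\zeta\mapsto\zeta$.

Fix an isomorphism $L^{\otimes\ell}\cong\calO_B$. The sections $y$ of $L$ with
$y^{\otimes\ell}=1$ form a $\umu_\ell$-torsor $Y\to B$, and
$Y\times^{\umu_\ell}\bbA^1\cong L$. By hypothesis, the $G$-torsor
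$Y\times^{\umu_\ell}G_{k'}$ over $B$ is isomorphic to $u^*E$ for some $u:B\to X$. Hence
$u^*V\cong Y\times^{\umu_\ell}\bbA^n_{k'}$, which has $L$ as a direct summand. By the
universal property of $\bbP(V)$, this summand defines a lift $g:B\to\bbP(V)$ of $u$ with
$g^*M\cong L$.
\end{proof}

\section{Torsion Line Bundles Requiring Many Open Sets to Trivialize}\label{sec:bundles}

We now show that no line bundle on a quasi-compact or finite-dimensional scheme pulls back to
all $\ell$-torsion line bundles on smooth affine varieties. The next lemma is the heart of
the proof.

\begin{lem}\label{LM:chain}
Let $K$ be a field and let $W\subseteq\bbP^m_K$ be an open subscheme containing all closed
points of degree prime to $\ell$. Suppose that $\calO(1)|_W\cong g^*M$ for a morphism of
schemes $g:W\to P$ and a line bundle $M$ on $P$. Then $\spl(M)>m$ and $\dim P\ge m$.
\end{lem}

\begin{proof}
The dimension and degree of a point of $\bbP^m_K$ will mean those of its reduced closure.
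Call a point \emph{good} if its degree is prime to $\ell$. We claim:
\begin{enumerate}
\item[$(*)$] If $z$ is a good point of dimension $i>0$ and $\calO(1)$ is trivial on an open
neighborhood $U$ of $z$, then $z$ specializes to a good point of dimension $i-1$ outside $U$.
\end{enumerate}
Indeed, a generator of $\calO(1)|_U$ restricts to a nonzero rational section on
$Z=\overline{\{z\}}$ whose divisor is supported on $Z-U$. By \ref{F:Bezout}, some component
of this divisor has degree prime to $\ell$, and we take its generic point.

By repeated use of $(*)$, every good point specializes to a good closed point. As $W$ is
open, it contains all good points.

Let $\calU$ be an open covering of $P$ trivializing $M$, and let $z_0$ be the generic point
of $\bbP^m_K$, which is good. Given a good point $z_i$ of dimension $m-i$, choose
$U_i\in\calU$ containing $g(z_i)$. If $i<m$, apply $(*)$ to $g^{-1}(U_i)$ to get a good
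specialization $z_{i+1}$ of $z_i$, of dimension $m-i-1$, with $g(z_{i+1})\notin U_i$. Since
$P-U_i$ is closed under specialization,
\[
g(z_i)\in U_i\quad\text{for all }i,
\qquad
g(z_j)\notin U_i\quad\text{whenever }j>i.
\]
Hence $U_0,\dots,U_m$ are distinct members of $\calU$, and $g(z_0),\dots,g(z_m)$ are distinct
points of $P$, each specializing to the next.
\end{proof}

To apply the lemma, we need hypersurfaces without points of degree prime to $\ell$. Diagonal
forms provide them, by the usual valuation argument. Fix a field $k$, an integer $m\ge0$ and
a power $q>m$ of $\ell$. With indeterminates $t_0,\dots,t_m$, put
\[
h=\sum_{i=0}^m t_i\,x_i^{\ell},
\qquad
f=\sum_{i=0}^m t_0^{\,i}\,x_i^{q}.
\]
Only $h$ is needed for Theorem~\ref{TH:main}. The form $f$ serves to control the dimension in
Theorem~\ref{TH:quantitative}.

\begin{lem}\label{LM:forms}
There is a field $K\supseteq k(t_0,\dots,t_m)$ such that neither $h$ nor $f$ vanishes at a
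closed point of $\bbP^m_K$ of degree prime to $\ell$.
\end{lem}

\begin{proof}
Choose distinct prime numbers $\pi_0,\dots,\pi_m$. Give $k(t_0,\dots,t_m)$ the Gauss absolute
value that is trivial on $k$ and has $|t_i|=\pi_i$, so the absolute value of a polynomial is
the largest absolute value of its terms. Let $K$ be the completion. All absolute values on
$K$ are rational. If $[K':K]=e$, then \ref{F:norm} gives $|y|^e\in\Q$ for all $y\in K'$.

Suppose that $h$ or $f$ has a nontrivial zero $(y_0,\dots,y_m)$ over $K'$. By the ultrametric
inequality, two nonzero terms of the vanishing sum, with indices $i\ne j$, have the same
absolute value. Writing $c=|y_j/y_i|^e\in\Q^\times$, we get
\[
(\pi_i/\pi_j)^e=c^{\ell}
\qquad\text{or}\qquad
\pi_0^{(i-j)e}=c^{q},
\]
respectively. Thus $\ell\mid e$ or $q\mid(i-j)e$. As $0<|i-j|<q$, we have $\ell\mid e$ in
both cases.
\end{proof}

\begin{thm}\label{TH:bundles}
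For every field $k$, prime $\ell$ and $m\ge0$, there are a smooth affine $k$-variety $B$ and
an $\ell$-torsion line bundle $L$ on $B$ with the following property: if $L$ is a pullback of
a line bundle $M$ on a scheme $P$, then $\spl(M)>m$ and $\dim P\ge m$. One can moreover
arrange that $\dim B=m+2$.
\end{thm}

\begin{proof}
Take $K$ as in Lemma~\ref{LM:forms}, and let $W=\{fh\ne0\}\subseteq\bbP^m_K$. By
Lemma~\ref{LM:chain}, a line bundle $L$ on $B$ has the stated property as soon as it pulls
back to $\calO(1)|_W$ along some morphism $W\to B$. So we may take
\[
B=\{h\ne0\}\subseteq\bbP^m_{k[t_0,\dots,t_m]},
\qquad
L=\calO(1)|_B,
\]
with the evident map $W\to B$. This $B$ is a smooth affine $k$-variety, and $h$ trivializes
$L^{\otimes\ell}$.

For an example of dimension $m+2$, start instead from the smooth affine variety
$D=\{f\ne0\}\subseteq\bbP^m_{k[t_0]}$, of dimension $m+1$. Let $B\to D$ be the $\uGm$-torsor
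of trivializations of $\calO(\ell)|_D$, and let $L$ be the pullback of $\calO(1)$. Then $B$
is a smooth affine variety of dimension $m+2$, and $L$ is $\ell$-torsion. The trivialization
$h$ of $\calO(\ell)|_W$ lifts the evident map $W\to D$ to a map $W\to B$, along which $L$
pulls back to $\calO(1)|_W$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Embed $G$ in $\uGL_n$.

(a)$\implies$(c). Let $E\to X$ be as in (a), and define $\bbP(V)$ and $M$ as in
Section~\ref{sec:reduction}. Since $X$ is quasi-compact, so is $\bbP(V)$, and $m=\spl(M)$ is
finite. Assume that $G$ is not unipotent. By \ref{F:unip} and Theorem~\ref{TH:roots}, some
$\umu_\ell$ embeds in $G$ over $\overline{k}$, and hence over a finite extension $k'$ of $k$.
Let $B$ and $L$ be given by Theorem~\ref{TH:bundles} for $k'$, $\ell$ and $m$. Then $B$ is
regular, affine and of finite type over $k$, so $L$ is a pullback of $M$ by
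Theorem~\ref{TH:reduction}. It follows that $\spl(M)>m$, a contradiction.

(c)$\implies$(b). This implication is due to First \cite[Thm.~10.1]{First}; we include a
proof. By \ref{F:unip} we may assume that $G\subseteq\uU_n$. The base of the $G$-torsor
$\uU_n\to\uU_n/G$ is a homogeneous space of a smooth affine group, so it is smooth and
quasi-projective \cite[Ch.~7]{Milne}. Let $E'\to S$ be a $G$-torsor with $S$ affine. Every
$\uU_n$-torsor over $S$ is trivial, because $\uU_n$ is an iterated extension of copies of
$\uGa$ and $\mathrm{H}^1_{\mathrm{fppf}}(S,\uGa)=\mathrm{H}^1(S,\calO_S)=0$. This gives a
$G$-equivariant morphism
\[
E'\to E'\times^G\uU_n\cong S\times\uU_n\to\uU_n,
\]
so $\uU_n\to\uU_n/G$ specializes to $E'\to S$.

(b)$\implies$(a) holds because quasi-projective $k$-schemes are quasi-compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:quantitative}]
Since $X$ is locally noetherian, $\dim\bbP(V)=n+d-1$. Choose $k'$ and $\ell$ as in the
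previous proof. Apply Theorem~\ref{TH:bundles} over $k'$ with $m=n+d$ to get $B$ and $L$ with
$\dim B=n+d+2$. As $\dim\bbP(V)<m$, the line bundle $L$ is not a pullback of $M$. By
Theorem~\ref{TH:reduction}, some $G$-torsor over the regular affine $k$-variety $B$ is not a
specialization of $E\to X$.
\end{proof}

\begin{remark}
In Theorem~\ref{TH:main}(a), ``regular'' may be replaced by ``smooth'' for all $G$ and $k$.
This is shown in \cite[Thm.~6.3]{FFR} when $G$ is connected or $k$ is perfect. It suffices to
see that every $G$-torsor $E'$ over an affine $k$-scheme $S$ is pulled back from a smooth
affine $k$-scheme.

The vector bundle $E'\times^G\bbA^n$ is a direct summand of some $\calO_S^N$. This gives a
$G$-equivariant map from $E'$ to the variety $\Sigma$ of $N\times n$ matrices of rank $n$, so
$E'$ is pulled back from the torsor $\Sigma\to\Sigma/G$ considered in \cite{First}. The base
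$\Sigma/G$ is a homogeneous space of $\uGL_N$, hence smooth and quasi-projective. By
Jouanolou's lemma \cite[Lem.~1.5]{Jouanolou}, there is a torsor $J\to\Sigma/G$ under a vector
bundle with $J$ affine. Then $J$ is smooth, and $S\to\Sigma/G$ lifts to $J$ because $S$ is
affine.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP}
J.~K. Arason and A. Pfister,
\emph{Quadratische Formen \"uber affinen Algebren und ein algebraischer Beweis des Satzes von
Borsuk--Ulam}, J. Reine Angew. Math. \textbf{331} (1982), 181--184.

\bibitem{Bourbaki}
N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{DG}
M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland,
1970.

\bibitem{SGA3}
M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en groupes II (SGA 3)}, Lecture Notes
in Math. 152, Springer, 1970. Expos\'e XVII by M. Raynaud.

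\bibitem{First}
U.~A. First, \emph{Highly versal torsors}, arXiv:2301.09426.

\bibitem{FFR}
U.~A. First, M. Florence and Z. Rosengarten,
\emph{Algebraic groups with torsors that are versal for all affine varieties},
arXiv:2401.04458.

\bibitem{FRW}
U.~A. First, Z. Reichstein and B. Williams,
\emph{On the number of generators of an algebra over a commutative ring}, arXiv:2012.07900.

\bibitem{Fulton}
W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Jouanolou}
J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in
Algebraic $K$-Theory I, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem{Milne}
J.~S. Milne, \emph{Algebraic Groups}, Cambridge Univ. Press, 2017.

\bibitem{Neukirch}
J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{Pfister}
A. Pfister, \emph{Quadratic Forms with Applications to Algebraic Geometry and Topology},
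London Math. Soc. Lecture Note Ser. 217, Cambridge Univ. Press, 1995.

\bibitem{Wang}
X. Wang, \emph{Local criteria for cocommutative Hopf algebras}, arXiv:1304.7261.

\bibitem{Waterhouse}
W.~C. Waterhouse, \emph{Introduction to Affine Group Schemes}, Grad. Texts in Math. 66,
Springer, 1979.

\end{thebibliography}

\end{document}
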